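\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ques}{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[The weak $L_p$ projection inequality]{The Weak $L_p$ Projection Inequality:\\ Counterexamples and Log-Submodularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the inequality
\[
\frac{|A\oplus_pB|}{|P_{u^\perp}(A\oplus_pB)|}\ge\frac{|A|}{|P_{u^\perp}A|}
\]
for $L_p$-zonoids $A,B\subset\R^n$. Fradelizi, Manui, Ndiaye and Zvavitch proved it in the plane for $1<p<2$. They conjectured that, for all such $p$, it is true when $n=3$ and false when $n\ge4$. We disprove both parts of this conjecture.

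In each dimension $n\ge3$, the inequality fails for all $1<p<p_0$, where $p_0\approx1.685$ is explicit. On the other hand, in each dimension it holds for all $p<2$ close enough to $2$. For these $p$ we prove more: volume is log-submodular under $L_p$-addition of $L_p$-zonoids.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Guided by an analogy with Fisher information, Dembo, Cover and Thomas \cite{DCT} asked whether the ratio of volume to surface area is superadditive under Minkowski addition. For zonoids, this leads to the ratio $|A|/|P_{u^\perp}A|$ between the volume of a body and the $(n-1)$-dimensional volume of a hyperplane projection. Fradelizi, Madiman, Meyer and Zvavitch \cite{FMMZ} proposed to study the same ratio under Firey addition.

For $p\ge1$, the Firey sum is given in terms of support functions by $h_{A\oplus_pB}^p=h_A^p+h_B^p$. The $L_p$-zonotope generated by $x_1,\dots,x_m\in\R^n$ is the body $A$ with $h_A^p(y)=\sum_l|\langle x_l,y\rangle|^p$. The $L_p$-zonoids form the closure of this class in the Hausdorff metric.

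\subsection{The inequality for projections}
Fradelizi, Manui, Ndiaye and Zvavitch \cite{FMNZ} showed that the $p$th power of the ratio is not superadditive when $1<p<2$. They then asked whether the ratio is at least monotone.

\begin{ques}\label{q}
Do all $L_p$-zonoids $A,B\subset\R^n$, with $A$ full-dimensional, and all unit vectors $u$ satisfy
\begin{equation}\label{weak}
\frac{|A\oplus_pB|}{|P_{u^\perp}(A\oplus_pB)|}\ge\frac{|A|}{|P_{u^\perp}A|}\,?
\end{equation}
\end{ques}

The answer is yes for $p=2$ and no for $p>2$ \cite{FMMZ}. For $p=1$, it is yes when $n\le3$ \cite{FMMZ} and no when $n\ge4$ \cite{FHMNWZ,S}. For $1<p<2$, two facts were established in \cite{FMNZ}: the inequality holds in the plane, and the counterexamples in dimensions $n\ge4$ persist for $p$ close to $1$. The authors of \cite{FMNZ} conjectured that, on the whole interval $1<p<2$, the answer is yes for $n=3$ and no for $n\ge4$.

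Our first theorem disproves the three-dimensional part of the conjecture, and confirms the other part on an explicit interval. Let $p_0\approx1.685$ be the unique solution in $(3/2,2)$ of
\[
(3-p)\,\Gamma(1-1/p)^2=\Gamma(1/p)\,\Gamma(2-3/p).
\]

\begin{theorem}\label{neg}
Let $n\ge3$ and $1<p<p_0$. Then \eqref{weak} fails for some $L_p$-zonotope $A\subset\R^n$ with $n+1$ generators, some segment $B$, and some $u$.
\end{theorem}

Thus, in $\R^3$, the value $p=1$ is isolated among the exponents for which \eqref{weak} holds.

\subsection{Log-submodularity of volume}
Our second theorem shows that the failure never extends up to $p=2$. This disproves the remaining part of the conjecture in every dimension $n\ge4$.

\begin{theorem}\label{pos}
For every $n\ge2$ there is $p_n<2$ such that, for $p_n\le p\le2$, all $L_p$-zonoids $A,B,C\subset\R^n$ satisfy
\begin{equation}\label{sub}
|A|\,|A\oplus_pB\oplus_pC|\le|A\oplus_pB|\,|A\oplus_pC|.
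\end{equation}
Moreover, $|A|\,|P_E(A\oplus_pB)|\le|A\oplus_pB|\,|P_EA|$ for every subspace $E$. In particular, \eqref{weak} holds.
\end{theorem}

For $p=1$, inequality \eqref{sub} is the log-submodularity conjecture refuted in \cite{FHMNWZ,S}. The exponent $p_n$ does not depend on the bodies or on the number of their generators. We do not compute it, and Question~\ref{q} remains open for $n\ge3$ and $p_0\le p<p_n$. We also do not know whether $p_n$ can be chosen independently of $n$.

Both proofs start from a formula for the volume of an $L_p$-zonotope as the mean of $\sqrt{\det X}$, where $X$ is a random matrix with stable weights. Section~\ref{s2} contains this formula and the proof of Theorem~\ref{neg}. Theorem~\ref{pos} is proved in Section~\ref{s3}, using two deterministic estimates whose proofs are in the appendix.

\section{A volume formula and the counterexamples}\label{s2}

From now on $1<p<2$, $q=p/(p-1)$ and $\alpha=p/2$. Let $W,W_1,W_2,\dots$ be independent positive stable variables with $\E e^{-sW}=e^{-s^\alpha}$. We use the standard facts (see \cite{Sato}) that $w^\alpha\,\mathbb P(W>w)$ has a positive finite limit as $w\to\infty$, and that
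\begin{equation}\label{mom}
\E W^t=\Gamma(1-t/\alpha)/\Gamma(1-t)\qquad(t<\alpha).
\end{equation}

\subsection{The volume of an \texorpdfstring{$L_p$}{Lp}-zonotope}
The next lemma is a counterpart, for projections of $\ell_q$-balls, of the formula of Nayar and Tkocz \cite{NT} for sections. It uses their method of Gaussian mixtures. Related formulas are due to Barthe and Naor \cite{BN} for hyperplane projections, and to Vitale \cite{V} for zonoids.

\begin{lemma}\label{formula}
Let $A\subset\R^n$ be the $L_p$-zonotope generated by nonzero vectors $x_1,\dots,x_m$, and let $X_A=\sum_lW_lx_lx_l^T$. Then
\[
|A|=c_{n,p}\,\E\sqrt{\det X_A},\qquad c_{n,p}=\frac{(2\sqrt\pi/q)^n}{\Gamma(1+n/q)}.
\]
\end{lemma}

\begin{proof}
Both sides vanish unless the $x_l$ span $\R^n$, so assume that they do. The function $\psi=h_A^p/p$ is $C^1$, strictly convex and superlinear. Hence $\nabla\psi$ is a bijection of $\R^n$, and $\|\nabla\psi\|_A^q=h_A^p$. This map is smooth on each relatively open face of the arrangement $\{x_l^\perp\}$, so it sends these hyperplanes to a null set. A change of variables and the Cauchy--Binet formula give
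\begin{align*}
\Gamma(1+n/q)|A|&=\int e^{-\|x\|_A^q}dx\\
&=(p-1)^n\sum_{|I|=n}\det(x_l)_{l\in I}^2\int e^{-h_A^p(y)}\prod_{l\in I}|\langle x_l,y\rangle|^{p-2}dy.
\end{align*}
Since $\E e^{-t^2W}=e^{-|t|^p}$ and $\E We^{-t^2W}=\alpha|t|^{p-2}e^{-|t|^p}$, the right side equals $(2/q)^n\,\E\int\det X_A\,e^{-\langle X_Ay,y\rangle}dy$. It remains to evaluate the Gaussian integral.
\end{proof}

\subsection{Failure of the weak inequality}
\begin{proof}[Proof of Theorem~\ref{neg}]
It suffices to treat $n=3$ and $u=e_3$. Indeed, by Lemma~\ref{formula}, adjoining the generators $e_4,\dots,e_n$ to $A$ multiplies both sides of \eqref{weak} by the same constant.

Let $A$ be generated by $e_1+\delta e_3$, $e_1-\delta e_3$, $e_3$, $e_2$, and let $B$ be generated by $\eta e_1+e_2$. Give these vectors the weights $W_1,\dots,W_5$, and put
\[
U=W_1+W_2,\qquad V=\eta^2\frac{W_4W_5}{W_4+W_5}.
\]
The determinants associated with $P_{u^\perp}(A\oplus_pB)$ and $A\oplus_pB$ are
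\[
(W_4+W_5)(U+V)\quad\text{and}\quad(W_4+W_5)\big[(U+V)W_3+\delta^2(4W_1W_2+UV)\big].
\]
Let $\tilde\E$ be expectation with density proportional to $\sqrt{W_4+W_5}$, and define
\begin{align*}
\chi(a,r)&=\E\big[\sqrt{aW+r}-\sqrt{aW}\big],\\
N(\delta,\eta)&=\tilde\E\,\chi\big(U+V,\delta^2(4W_1W_2+UV)\big).
\end{align*}
The left side of \eqref{weak} is $c_{3,p}/c_{2,p}$ times $\E\sqrt W+N(\delta,\eta)/\tilde\E\sqrt{U+V}$. The right side is the same expression with $\eta=0$. We therefore look for $\delta,\eta$ such that
\begin{equation}\label{goal}
\frac{N(\delta,\eta)}{N(\delta,0)}<\frac{\tilde\E\sqrt{U+V}}{\E\sqrt U}.
\end{equation}

For fixed $V\ge0$, the Laplace transform of $W$ gives
\[
\E\big[(4W_1W_2+UV)e^{-\lambda(U+V)}\big]=2\alpha\lambda^{\alpha-1}\E\big[(U+V)e^{-\lambda(U+V)}\big].
\]
Integrating against $\lambda^{-1/2}d\lambda$, we obtain
\begin{equation}\label{id}
\E\frac{4W_1W_2+UV}{\sqrt{U+V}}=\frac{2\alpha\Gamma(\alpha-\frac12)}{\sqrt\pi}\,\E(U+V)^\theta,\qquad\theta=\tfrac32-\alpha.
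\end{equation}
By monotone convergence, there is $c>0$ depending only on $p$ such that
\begin{equation}\label{lim}
\lim_{\delta\to0}\delta^{-2}N(\delta,\eta)=c\,\tilde\E(U+V)^\theta\in(0,\infty].
\end{equation}

\smallskip\noindent\textbf{Case 1: $1<p\le3/2$.} Take $\eta=1$. The function $\chi$ decreases in $a$ and is subadditive in $r$. It satisfies $\chi(a,r)\le K_p\sqrt a\,(r/a)^s$ for $\frac12\le s\le1$. With $H=UV/(U+V)$, it follows that
\[
N(\delta,1)\le N(\delta,0)+K_p\delta^{2s}\,\tilde\E\big[\sqrt{U+V}\,H^s\big].
\]
We have $(W_4+W_5)(U+V)=UW_4W_5/H$ and $H\le(UW_4W_5)^{1/3}$. So the last expectation is bounded by a multiple of $\E(UW_4W_5)^{(s+1)/3}$, which is finite for $s<3\alpha-1$.

If $\alpha<3/4$, choose $2\alpha-\frac12<s<\min(1,3\alpha-1)$. The event $W_1,W_2\in[\delta^{-2},2\delta^{-2}]$ shows that $N(\delta,0)\ge c'\delta^{4\alpha-1}$ for small $\delta$. If $\alpha=3/4$, choose $s=1$ and note that the limit \eqref{lim} is infinite. In both cases $\delta^{2s}=o(N(\delta,0))$. The left side of \eqref{goal} is then at most $1+o(1)$, while its right side is a constant larger than $1$.

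\smallskip\noindent\textbf{Case 2: $3/2<p<p_0$.} Now $\theta<\alpha$. By \eqref{id} with $V=0$, the number $b=\tilde\E[W_4W_5/(W_4+W_5)]$ is finite. In view of \eqref{lim}, it suffices to show that $\log\tilde\E(U+V)^\theta-\log\tilde\E(U+V)^{1/2}$ has negative derivative in $\eta^2$ at $0$. By dominated convergence and \eqref{mom}, this derivative is $b\,(g(\theta)-g(\frac12))$, where
\[
g(t)=\frac{t\,\E U^{t-1}}{\E U^t}=2^{-1/\alpha}\,\frac t\alpha\,\frac{\Gamma((1-t)/\alpha)}{\Gamma(1-t/\alpha)}.
\]
With $s=1/p$, the inequality $g(\theta)<g(\frac12)$ reads
\[
\ell(s):=\log\Gamma(s)+\log\Gamma(2-3s)-2\log\Gamma(1-s)-\log(3-1/s)>0.
\]
The function $\ell$ is convex on $[\frac12,\frac23)$, because $(\log\Gamma)''$ is positive and decreasing and $2-3s\le1-s$. Also $\ell(\frac12)=0$, $\ell'(\frac12)=-4$, and $\ell(s)\to\infty$ as $s\to\frac23$. Hence $\ell$ has exactly one zero $1/p_0$ in $(\frac12,\frac23)$ and is positive to its right.
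\end{proof}

\section{Log-submodularity for \texorpdfstring{$p$}{p} close to two}\label{s3}

Put $\eps=1-\alpha$ and $\beta=11/12$, and assume that $\eps\le1/24$. The constants in $\lesssim$ and $\asymp$ depend only on $n$ and on the lengths of the finite lists involved, unless a subscript indicates otherwise. They never depend on $\eps$ or on the number $m$ of generators. Symmetric matrices are compared in the positive semidefinite order. For $M>0$, write $\langle x,y\rangle_M=\langle M^{-1}x,y\rangle$ and $|x|_M^2=\langle x,x\rangle_M$. The derivative of a function of a matrix in the direction $uu^T$ is denoted by $\partial_u$.

\subsection{A second derivative}
Let $X$ be a random matrix, bounded below by a fixed $M>0$, with $\E\sqrt{\det X}<\infty$. Define
\[
\pi_X[f]=\frac{\E[f\sqrt{\det X}]}{\E\sqrt{\det X}},\qquad\cS_X(u,v)=\pi_X\big[\langle u,v\rangle_X^2\big],
\]
\[
\cR_X(u,v)=-\partial_u\partial_v\log\E\sqrt{\det(X+N)}\,\Big|_{N=0}.
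\]
We often omit the arguments $u,v$. Our aim is to prove that $\cR_X\ge0$ for $X=M+X_A$, an analogue of the Rayleigh property used in \cite{FHMNWZ}. For deterministic $X$ we have $\cR_X=\cS_X/2$. Since this can vanish, continuity in $p$ is not enough, and we bound every error relative to $\cS_X$.

Suppose that $X=X'+txx^T$, where $t\ge0$ is independent of $X'$. Write $X|t$ for $X$ with $t$ frozen. Then $\cS_X=\pi_X[\cS_{X|t}]$, and differentiation gives
\begin{equation}\label{cond}
\cR_X=\pi_X[\cR_{X|t}]-\Cov_{\pi_X}(\phi_u,\phi_v),\qquad\phi_u=\int_0^t\cR_{X'+sxx^T}(u,x)\,ds.
\end{equation}
If $\cR_{X'+sxx^T}\ge0$ for all $s\ge0$, then $\phi_u$ and $\phi_v$ are nonnegative and nondecreasing in $t$. The covariance then lies between $0$ and $\pi_X[\phi_u\phi_v]$.

\subsection{Finite lists of vectors}
For a list $S=(y_1,\dots,y_k)$, put $M_S=M+\sum y_jy_j^T$ and $\omega_M(S)=\prod(1+|y_j|_M^2)$. Juxtaposition denotes concatenation of lists. Write $S'\preceq S$ if $S'=(t_1y_1,\dots,t_ky_k)$ with all $t_j\in[0,1]$. Define
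\begin{align*}
T_M(S;u,v)&=(\det M_S/\det M)^{1/2}\langle u,v\rangle_{M_S}^2,\\
\sigma_M(S;u,v)&=\max_{S'\preceq S}\big(\omega_M(S)/\omega_M(S')\big)^\beta\,T_M(S';u,v),\\
\sigma^*_M(S;u,y)&=\int_0^1\sigma_{M+syy^T}(S;u,y)\,ds.
\end{align*}
We drop the subscript when it is $M$, and set $\hat y=y/\max(1,|y|_M)$. The definitions give
\begin{equation}\label{shrink}
\big(\omega(S)/\omega(S')\big)^\beta\sigma(S')\le\sigma(S)\quad\text{if $S'\preceq S$ or $S'$ is a sublist of $S$.}
\end{equation}
For $S'\preceq S$, the ratio $\omega_M(S)/\omega_M(S')$ decreases when $M$ increases. Hence
\begin{equation}\label{base}
\omega(y)^{1/2}T_{M_y}(S)=T(yS),\qquad\omega(y)^{1/2}\sigma_{M_y}(S)\le\sigma(yS).
\end{equation}
Finally, the Sherman--Morrison formula gives
\begin{equation}\label{shift}
T_{M+sxx^T}(S;u,x)=(1+s|x|_M^2)^{-1/2}(1+s|x|_{M_S}^2)^{-3/2}\,T(S;u,x).
\end{equation}

\begin{lemma}\label{alg}
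\textup{(a)} If $|x|_M\le1$, then $\sigma(S_1;u,x)\,\sigma(S_2;v,x)\lesssim\sigma(xS_1S_2;u,v)$.

\textup{(b)} If $|x|_M=1$ and $w\ge0$, then $\sigma^*(S;u,\sqrt w\,x)\lesssim\min(w,w^{1/6})\,\sigma(S;u,x)$.
\end{lemma}

Applying (b), then (a) with $x=\hat y$, and then \eqref{shrink}, we get
\begin{equation}\label{glue}
\omega(y)^{1/2}\sigma^*(S_1;u,y)\,\sigma^*(S_2;v,y)\lesssim\omega(y)^{-1/12}\sigma(yS_1S_2;u,v).
\end{equation}

Let $R_M(S;u,v)$ be the coefficient of $\tau_1\cdots\tau_k$ in
\begin{equation}\label{ursell}
-\partial_u\partial_v\log\sum_{I\subset\{1,\dots,k\}}\Big(\prod_{j\in I}\tau_j\Big)\sqrt{\det M_{(y_j)_{j\in I}}}.
\end{equation}
These are second derivatives of the Ursell functions of the Mayer expansion \cite{Ru}. Put $\sigma^\circ(S)=\max_j\omega(y_j)^\beta\sigma(S\setminus y_j)$ and $\sigma^\circ(\emptyset)=0$. By \eqref{shrink}, $\sigma^\circ\le\sigma$.

\begin{lemma}\label{urs}
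We have $|R(S)|\lesssim\sigma(S)$. Moreover, for each $k$ and $\eta>0$ there is $K=K(n,k,\eta)$ such that all lists of length $k$ satisfy
\[
R(S)\ge2^{-k-1}T(S)-\eta\,\sigma(S)-K\sigma^\circ(S).
\]
\end{lemma}

Lemmas~\ref{alg} and~\ref{urs} are proved in Appendix~\ref{app}.

\subsection{Large jumps}
Let $\nu=\sum_{l\le m}\nu_l$, where $\nu_l$ is the image under $w\mapsto\sqrt w\,x_l$ of the measure $cw^{-1-\alpha}dw$ on $(a_l,\infty)$, for some $c>0$. We call $(M,\nu)$ \emph{admissible} if $0<a_l|x_l|_M^2\le1$ for all $l$ and the total mass $\|\nu\|$ is at most $1$. Increasing $M$ preserves admissibility. Put
\[
\cM_M(u,v)=\sum_{k=0}^{n-1}\int T_M(S;u,v)\,d\nu^k(S),\qquad Q(N)=\det N\cdot\langle u,v\rangle_N.
\]
The quantity $Q(N)$ is a linear combination of the $(n-1)$-minors of $N$. So $Q(M+\sum s_jy_jy_j^T)$ is affine in each $s_j$ and has total degree less than $n$.

\begin{lemma}\label{int}
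If $(M,\nu)$ is admissible, then for every $k$,
\[
\int\omega^\beta d\nu\lesssim\|\nu\|,\qquad\int T\,d\nu^k\le16^k\cM_M,\qquad\int\sigma\,d\nu^k\lesssim\cM_M.
\]
\end{lemma}

\begin{proof}
The first bound holds because $\alpha-\beta\ge1/24$. Next, note that $T(S)=Q(M_S)^2(\det M_S)^{-3/2}(\det M)^{-1/2}$. Inclusion--exclusion gives $|Q(M_S)|\le2^k\sum|Q(M_{S_1})|$, the sum being over sublists of length less than $n$. Hence $T(S)\le8^k\sum T(S_1)$, and the second bound follows.

In the definition of $\sigma$, we may restrict each $t_j^2$ to the grid
\[
\{0,1\}\cup\{2^{-i}:i\ge1,\ |y_j|_M^2\ge2^i\}
\]
at the cost of a constant. Indeed, moving $t_j^2$ to one of its two neighbors in the grid does not decrease $|Q|$, and changes $\det M_{S'}$ and $\omega(S')$ by a factor at most $3$. Bound the maximum by the sum and integrate. A coordinate with $t_j=0$ contributes the factor $\int\omega^\beta d\nu$. A coordinate with $t_j^2=2^{-i}$ contributes at most $2^{i(\beta-\alpha)}$, after the substitution $y_j\mapsto2^{-i/2}y_j$. Summing over $i$ gives $\int\sigma\,d\nu^k\lesssim\sum_{j\le k}\int T\,d\nu^j$.
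\end{proof}

Let $J=\sum yy^T$, summed over a Poisson process with intensity $\nu$. By Hadamard's inequality and Lemma~\ref{int},
\begin{equation}\label{pois}
\E\sqrt{\det(M+J)}\asymp\sqrt{\det M},\qquad\cS_{M+J}\asymp\sum_{k\ge0}\frac1{k!}\int T\,d\nu^k\asymp\cM_M.
\end{equation}

\begin{prop}\label{rare}
There are $c_1,K_1,\delta_1>0$, depending only on $n$, such that $c_1\cS_{M+J}\le\cR_{M+J}\le K_1\cS_{M+J}$ whenever $(M,\nu)$ is admissible and $\|\nu\|\le\delta_1$.
\end{prop}

\begin{proof}
Let $\bar\nu=\nu/\|\nu\|$, and define $\bar\cM$ using $\bar\nu$. Then $\bar\cM_M\le\|\nu\|^{1-n}\cM_M$. For $N\ge M$ and small $\lambda$, write
\[
F(N)=\log\sum_k\frac{\lambda^k}{k!}\int\sqrt{\det N_S}\,d\bar\nu^k=\sum_k\lambda^kF_k(N).
\]
Expanding the logarithm shows that $-\partial_u\partial_vF_k=\frac1{k!}\int R_N\,d\bar\nu^k$. Moreover, $\partial_\lambda F=\int e^{\Delta_yF}d\bar\nu(y)$, where $\Delta_yF=F(N_y)-F(N)$. Writing $r_N(u,v)=-\partial_u\partial_vF(N)$, we have
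\begin{multline}\label{rec}
-\partial_u\partial_ve^{\Delta_yF}=e^{\Delta_yF}\Big[r_{N_y}(u,v)-r_N(u,v)\\
-\int_0^1r_{N+syy^T}(u,y)\,ds\int_0^1r_{N+syy^T}(v,y)\,ds\Big].
\end{multline}
For $k\ge1$, let $f_k$ be the least number such that $|F_k|\le f_k$ and $|\partial_u\partial_vF_k|\le f_k\bar\cM_N(u,v)$ for all $N\ge M$ and all $u,v$. Put $f=\sum_{k\ge1}f_k\lambda^k$. Coefficientwise, $e^{\Delta_yF}$ is dominated by $\omega_N(y)^{1/2}e^{2f}$, and $r_N$ by $(1+f)\bar\cM_N$. Integrate \eqref{rec} in $y$, using \eqref{base}, \eqref{glue} and Lemma~\ref{int}. We find that $f'$ is dominated coefficientwise by $Ke^{2f}(1+f)^2$, with $K=K(n)$. The corresponding differential equation has an analytic solution vanishing at $0$. Hence $f_k\le K_0^k$, with $K_0=K_0(n)$.

Now take $\lambda=\|\nu\|$ small. The terms with $k\ge n$ in
\[
\cR_{M+J}=\sum_k\frac1{k!}\int R\,d\nu^k
\]
have total absolute value $\lesssim\|\nu\|^n\bar\cM_M\le\|\nu\|\cM_M$. By Lemmas~\ref{urs} and~\ref{int}, the terms with $k<n$ add up to a number between $(c-K\eta-K_\eta\|\nu\|)\cM_M$ and $K\cM_M$. Here $c,K>0$ depend only on $n$. Choose $\eta$, then $\delta_1$, and apply \eqref{pois}.
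\end{proof}

\subsection{Small jumps}
Rescale the $W_l$ by a common constant so that their L\'evy measure is $\eps w^{-1-\alpha}dw$. Given $a_l>0$, write $W_l=\xi_l+\zeta_l$, where $\xi_l$ is the sum of the jumps of size at most $a_l$. The two parts are independent. We have $\E\xi_l=a_l^\eps$, and the $i$th cumulant of $\xi_l$ is at most $\eps a_l^{i-\alpha}$ for $i\ge2$. The matrix $J=\sum\zeta_lx_lx_l^T$ is the Poisson sum above, with $c=\eps$. For a function $g\ge0$ of the $\xi_l$, put
\[
\|g\|_*=\max_{|I|<n}\big\|\E[g^2\mid\xi_l,\ l\in I]\big\|_\infty^{1/2}.
\]

\begin{lemma}\label{comp}
Let $j\le m$, $Y=M+\sum_{l\le j}\xi_lx_lx_l^T$, $L=\E Y$ and $X=Y+J$. Suppose that $(L,\nu)$ is admissible, and put $\rho=\max(1,\|L^{1/2}Y^{-1}L^{1/2}\|)^{3n/2}$. Then
\[
\E\sqrt{\det X}\asymp\sqrt{\det L},\qquad\cS_X\gtrsim\cM_L,\qquad\pi_X\big[g\langle u,v\rangle_X^2\big]\lesssim\|g\rho\|_*\,\cM_L.
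\]
\end{lemma}

\begin{proof}
Let $\E_Y$ denote expectation with $J$ fixed. Admissibility gives
\begin{equation}\label{var}
\Var(\xi_l)|x_l|_L^4\le\eps|x_l|_L^{2\alpha}\lesssim\nu_l\{1\le|y|_L^2\le2\}.
\end{equation}
The determinant is affine in each $\xi_l$, so $\E_Y\det X=\det(L+J)$. By orthogonality and Hadamard's inequality,
\[
\E_Y(\det X)^2\le\det(L+J)^2\prod_l\big(1+\Var(\xi_l)|x_l|_L^4\big)\lesssim\det(L+J)^2.
\]
H\"older's inequality gives $\E_Y(\det X)^s\asymp\det(L+J)^s$ for $s=\frac12,\frac32$. Since $Q(L+J)=\E_YQ(X)$, the Cauchy--Schwarz inequality then yields
\[
Q(L+J)^2\det(L+J)^{-3/2}\lesssim\E_Y\big[Q(X)^2(\det X)^{-3/2}\big].
\]
The first two claims now follow from \eqref{pois}.

For the third, fix $J$ and write $Q(X)=\sum_{|I|<n}b_I\chi_I$, where $\chi_I$ is the product of the standardized variables $\xi_l$, $l\in I$. Then
\[
Q(X)^2=\sum_I\chi_I^2Q_I,\qquad Q_I=\sum_{I'\cap I''=I}b_{I'}b_{I''}\chi_{I'\triangle I''}.
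\]
The polynomial $Q_I$ does not involve the $\xi_l$ with $l\in I$. Each symmetric difference occurs in it at most $4^n$ times, so $\|Q_I\|_2\le2^n\sum_{I'\supset I}b_{I'}^2$. Conditioning on $(\xi_l)_{l\in I}$ and using Cauchy--Schwarz, we obtain
\[
\E_Y[g\rho\,Q(X)^2]\le4^n\|g\rho\|_*\sum_Ib_I^2.
\]
A derivative $\partial_{y_1}\cdots\partial_{y_k}Q(N)$ is an alternating sum of the values $Q(N_S)$ over sublists $S$ of $(y_1,\dots,y_k)$. Thus \eqref{var} gives
\[
\sum_Ib_I^2\lesssim\sum_{k<n}\int_{\{\max|y_i|_L^2\le2\}}Q\big((L+J)_S\big)^2d\nu^k(S).
\]
On this domain, $(\det X)^{-3/2}\le\rho\det(L+J)^{-3/2}\lesssim\rho\det((L+J)_S)^{-3/2}$. Taking the expectation in $J$ and using the second bound of Lemma~\ref{int} completes the proof.
\end{proof}

We first treat the case in which the deterministic part $M$ is not too small.

\begin{prop}\label{floor}
For each $H\ge1$ there is $\eps(n,H)>0$ with the following property. Let $X=M+\sum W_lx_lx_l^T$ and $\mu_l=|x_l|_M^{2\alpha}$. If $\eps\le\eps(n,H)$, $\max\mu_l\le\eps^2$ and $\sum\mu_l\le H$, then $\frac{c_1}2\cS_X\le\cR_X\le K_1\cS_X$.
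\end{prop}

\begin{proof}
Take $a_l=\sqrt\eps\,|x_l|_M^{-2}$, $z_l=x_l/|x_l|_M$ and $t_l=\xi_l|x_l|_M^2$. Then
\[
\|\nu\|\le2H\sqrt\eps,\qquad\E t_l\le\mu_l,\qquad\E(t_l^2+t_l^3)\lesssim\eps^{3/2}\mu_l.
\]
For $M'\ge M$, let $X_j=M'+\sum_{l\le j}t_lz_lz_l^T+J$ and $L_j=\E(X_j-J)$. Since $M'\le L_j\le(1+H)M'$, Lemma~\ref{comp} gives $\cS_{X_j}\asymp_H\cM_{L_j}$. The functions $f_l(N)=\langle u,v\rangle_N^2+\langle u,v\rangle_{N+z_lz_l^T}^2$ therefore satisfy
\begin{equation}\label{fl}
\pi_{X_j}[f_l]\asymp_H\cM_{L_j}+\cM_{L_j+z_lz_l^T}.
\end{equation}
The vectors $y=sz_l$ with $s\ge1$ have $\nu_l$-measure $\eps\mu_l/\alpha$. For each of them, $T_{L_j+z_lz_l^T}(S)\le\sigma_{L_j}(yS)$. Hence Lemma~\ref{int} gives
\begin{equation}\label{sumf}
\sum_l\eps\mu_l\,\pi_{X_j}[f_l]\lesssim_H\cS_{X_j}.
\end{equation}

We prove by induction on $j$, for all $M'\ge M$ and all $u,v$, that
\begin{equation}\label{ind}
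c_1\cS_{X_j}-K_H\eps^{3/2}\sum_{l\le j}\mu_l\,\pi_{X_j}[f_l]\le\cR_{X_j}\le K_1\cS_{X_j}.
\end{equation}
By \eqref{sumf}, the left side is at least $\frac{c_1}2\cS_{X_j}$ for small $\eps$. So the case $j=m$, $M'=M$ proves the proposition. The case $j=0$ is Proposition~\ref{rare}.

For the inductive step, apply \eqref{cond} to $X_j=X_{j-1}+t_jz_jz_j^T$. The covariance is nonnegative, which gives the upper bound. The induction hypothesis and \eqref{shift} give $\phi_u\lesssim_Ht_j\cM_{L_j}(u,z_j)$. Under $\pi_{X_j}$, the law of $t_j$ has density at most $\sqrt{1+t_j}$ with respect to its original law. Thus, by Lemma~\ref{alg}(a), the covariance is
\[
\lesssim_H\eps^{3/2}\mu_j\,\cM_{L_j}(u,z_j)\cM_{L_j}(v,z_j)\lesssim\eps^{3/2}\mu_j\sum_{k<2n}\int\sigma_{L_j}(z_jS)\,d\nu^k.
\]
Since $|z_j|_{L_j}\le1$ and $Q$ is affine in the weight of $z_j$, we have $\sigma_{L_j}(z_jS)\lesssim\sigma_{L_j}(S)+\sigma_{L_j+z_jz_j^T}(S)$. By Lemma~\ref{int} and \eqref{fl}, the covariance is at most $K_H\eps^{3/2}\mu_j\pi_{X_j}[f_j]$. This bound used only $0\le\cR\le K_1\cS$ at step $j-1$, so $K_H$ depends only on $n$ and $H$. This proves \eqref{ind}.
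\end{proof}

\subsection{The general case}
We remove the bound on $\sum\mu_l$ by freezing a small random fraction of the weights.

\begin{prop}\label{main}
There is $\eps_n>0$ such that, for $\eps\le\eps_n$, every $X=M+\sum_{l\le m}W_lx_lx_l^T$ with $M>0$ satisfies $0\le\cR_X\le K_1\cS_X$.
\end{prop}

\begin{proof}
Replacing each $x_l$ by $k$ copies of $k^{-1/p}x_l$ does not change the law of $X$. So it suffices to consider matrices with $\max|x_l|_M^{2\alpha}\le\eps^2$. This condition is preserved when weights are frozen and added to $M$. Within this class we use induction on $m$. Proposition~\ref{floor} with $H=1$ covers $m\le\eps^{-2}$.

\smallskip\noindent\textbf{Step 1: normalization.} We use a variant of Lewis position \cite{Le}, obtained by iteration as in \cite{CP}. The map
\[
\Psi(L)=M+\sum_l(2|x_l|_L^2)^{-\eps}x_lx_l^T
\]
is continuous and increasing. Also $\Psi(M)\ge M$, and $\Psi(\lambda M)\le\lambda M$ for large $\lambda$. So the iterates of $M$ converge to a fixed point $L\ge M$. After a linear change of variables, $L=\Id$. Take $a_l=1/(2|x_l|^2)$ and $Y=M+\sum\xi_lx_lx_l^T$, so that $\E Y=\Id$. With $\mu_l=|x_l|^{2\alpha}$, taking traces gives $\sum\mu_l\le2n$. Also $\mu_l\le\eps^2$ and $\|\nu\|\lesssim\eps$.

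Let $Y'$ be $Y$ with at most $n$ of its random terms deleted. For small $\eps$, $\E Y'\ge\Id/2$. Let $\Theta\ge0$ have trace $t\ge1$. Keep only the jumps below $a_l/t$, and use $1-e^{-s}\ge s/2$ on $[0,1]$. This gives
\[
\E e^{-\tr(\Theta Y')}\le\exp\big(-\tfrac12t^{-\eps}\tr(\Theta\,\E Y')\big)\le e^{-t^\alpha/4}.
\]
Taking $\Theta=\sum_{i\le k}y_iy_i^T$ and integrating over the $y_i$, we get $\E(\det Y')^{-k/2}\lesssim_k1$. Every jump of $\tr Y'$ is at most $1$, so $\log\E e^{k\tr Y'}\le ne^k$. Since $\max(1,\|Y'^{-1}\|)\le e^{\tr Y'}/\det Y'$, we conclude that
\begin{equation}\label{inv}
\E\max(1,\|Y'^{-1}\|)^{6n}\lesssim1.
\end{equation}

\smallskip\noindent\textbf{Step 2: freezing one weight.} Write $X=X'+tz_lz_l^T$, where $z_l=x_l/|x_l|$ and $t=W_l|x_l|^2$. Let $\kappa_l$ be the covariance in \eqref{cond}. By the induction hypothesis $\kappa_l\ge0$, and hence $\cR_X\le K_1\cS_X$.

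Lemma~\ref{comp} applies to each $X'+sz_lz_l^T$, with $\|\rho\|_*\lesssim1$ by \eqref{inv}. By \eqref{shift}, the absence of the term $\E\xi_l\,x_lx_l^T$ from the mean affects the resulting bound only by a constant. Using Lemmas~\ref{alg}(b) and~\ref{int}, we find
\[
\phi_u\lesssim\int_0^t\cM_{\Id+sz_lz_l^T}(u,z_l)\,ds\lesssim\min(t,t^{1/6})\,\cM_\Id(u,z_l).
\]
Lemma~\ref{comp} also shows that the law of $t$ under $\pi_X$ has density $\lesssim\sqrt{1+t}$. Moreover,
\[
\E\min(t^2,t^{5/6})\lesssim\E(\xi_l|x_l|^2)^2+\int|y|^{5/3}d\nu_l\lesssim\eps\mu_l\lesssim\nu_l\{|y|\ge1\}.
\]
Lemmas~\ref{alg}(a), \ref{int} and~\ref{comp} now yield
\[
\sum_l\kappa_l\lesssim\sum_l\eps\mu_l\,\cM_\Id(u,z_l)\cM_\Id(v,z_l)\lesssim\sum_{k<2n}\int\sigma_\Id\,d\nu^k\lesssim\cS_X.
\]
Thus, for some $K_2=K_2(n)$, which we take larger than $c_1$,
\begin{equation}\label{one}
\cR_X\ge\frac1m\sum_l\pi_X[\cR_{X|W_l}]-\frac{K_2}m\,\cS_X.
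\end{equation}
The same argument applies to every matrix of our class with fewer random terms.

\smallskip\noindent\textbf{Step 3: freezing a fraction of the weights.} Let $m>\eps^{-2}$, $\eta=c_1/(32K_2)$ and $j=\lceil\eta m\rceil$. For small $\eps$, $j/(m-j)\le4\eta$. Iterating \eqref{one} $j$ times gives
\begin{equation}\label{many}
\cR_X\ge\binom mj^{-1}\sum_{|I|=j}\pi_X\big[\cR_{X|(W_l)_{l\in I}}\big]-\frac{c_1}8\,\cS_X.
\end{equation}
All the integrands are nonnegative by the induction hypothesis. Let $Y_I=M+\sum_{l\in I}\xi_lx_lx_l^T$, and let $\Omega_I$ be the event $Y_I\ge\frac\eta2\Id$. On $\Omega_I$, Proposition~\ref{floor} applies to the frozen matrix with $H=4n/\eta$. So the term indexed by $I$ is at least $\frac{c_1}2\pi_X[1_{\Omega_I}\langle u,v\rangle_X^2]$.

Over a uniformly chosen $I$, the matrix $\E Y_I$ has mean at least $\eta\,\Id$ and Hilbert--Schmidt variance at most $\sum\mu_l^2\le2n\eps^2$. Hence $\E Y_I\ge(\eta-2\sqrt n\,\eps)\Id$ for at least half of the sets $I$. Fix such a set. The Hilbert--Schmidt variance of $Y_I$ is at most $2n\eps$. By Chebyshev's inequality, $\Omega_I$ fails with probability $\lesssim\eps/\eta^2$, even after $n$ terms of $Y_I$ are deleted. Together with \eqref{inv}, this gives $\|\rho1_{\Omega_I^c}\|_*\lesssim(\eps/\eta^2)^{1/4}$. For small $\eps$, Lemma~\ref{comp} then shows that $\pi_X[1_{\Omega_I}\langle u,v\rangle_X^2]\ge\cS_X/2$.

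The average in \eqref{many} is therefore at least $\frac{c_1}8\cS_X$, and $\cR_X\ge0$. All the smallness conditions on $\eps$ depended only on $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pos}]
Let $p_n=2-2\eps_n$. By continuity, we may assume that $A,B,C$ are $L_p$-zonotopes and that $p<2$. Put $Z(M)=\E\sqrt{\det(M+X_A)}$. By Proposition~\ref{main}, the mixed second derivatives of $\log Z$ in positive semidefinite directions are nonpositive at every $M>0$. Integrating and letting $M\to0$, we get
\[
Z(0)\,Z(N_1+N_2)\le Z(N_1)\,Z(N_2)\qquad(N_1,N_2\ge0).
\]
Take $N_1=X_B$ and $N_2=X_C$ independent, and take expectations. Lemma~\ref{formula} gives \eqref{sub}.

Now let $C$ be generated by $t$ times an orthonormal basis of $E^\perp$, and let $k=\dim E^\perp$. By Lemma~\ref{formula} and the Cauchy--Binet formula, $t^{-k}|A\oplus_pC|\to c\,|P_EA|$ as $t\to\infty$, where $c>0$ depends only on $n,k,p$. The same holds for $A\oplus_pB$, so the projection inequality follows from \eqref{sub}.
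\end{proof}

\appendix
\section{The estimates for finite lists}\label{app}

\begin{proof}[Proof of Lemma~\ref{alg}]
We prove (a) together with the following bound, valid for $|x|_M=|z|_M=1$:
\begin{equation}\label{aux}
T(S;u,x)\,|x|_{M_S}^{-2/3}|z|_{M_S}^{-1/6}\lesssim\sigma(S;u,x)+\sigma(S;u,z).
\end{equation}
This bound implies (b). Indeed, $(1+s\gamma)^{-3/2}\le((1+s)\gamma)^{-1/3}$ for $0<\gamma\le1$. So \eqref{shift}, \eqref{aux} with $z=x$, and \eqref{shrink} give $\sigma_{M+sxx^T}(S;u,x)\lesssim(1+s)^{-5/6}\sigma(S;u,x)$. Integrate over $s\in[0,w]$.

We argue by induction on $k$, the length of $S$ in \eqref{aux} and of $S_1S_2$ in (a). For $k=0$, \eqref{aux} is trivial, and (a) follows from
\[
\langle u,x\rangle_M\langle v,x\rangle_M=\omega(x)\big(\langle u,v\rangle_M-\langle u,v\rangle_{M_x}\big).
\]
For $N\ge M$ and $d=1+|y|_N^2\le\omega(y)$, the Sherman--Morrison formula gives
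\begin{equation}\label{sm}
|x|_{N_y}^2\ge|x|_N^2/d,\qquad\big(\langle u,x\rangle_N-\langle u,x\rangle_{N_y}\big)^2\le\langle u,y\rangle_N^2|x|_N^2/d.
\end{equation}
With $N=M_{S_0}$, this yields
\begin{equation}\label{drop}
T(yS_0;u,x)\le2d^{1/2}T(S_0;u,x)+2d^{-1/2}|x|_N^2\,T(S_0;u,y).
\end{equation}
If $|y|_M>1$, then $d\ge|y|_M^2|\hat y|_N^2$, and so
\begin{equation}\label{big}
d^{-1/12}T(S_0;u,y)\le\omega(y)^\beta|\hat y|_N^{-1/6}T(S_0;u,\hat y).
\end{equation}

\smallskip\noindent\textbf{Inductive step for \eqref{aux}.} Write $S=yS_0$. If $|x|_{M_y}^2$ and $|z|_{M_y}^2$ are both at least $\frac12$, apply the induction hypothesis to $M_y$ and $S_0$, and use \eqref{base}. Otherwise $|y|_M>1$ and $\langle x',\hat y\rangle_M^2>\frac12$ for some $x'\in\{x,z\}$. By \eqref{sm}--\eqref{big}, the left side of \eqref{aux} is at most
\[
2\omega(y)^\beta\Big[T(S_0;u,x)|x|_N^{-2/3}+T(S_0;u,\hat y)|\hat y|_N^{-2/3}\Big]|z|_N^{-1/6}.
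\]
By induction, this is $\lesssim\omega(y)^\beta[\sigma(S_0;u,x)+\sigma(S_0;u,z)+\sigma(S_0;u,\hat y)]$. Part (a), for the lists $S_0$ and $\emptyset$, gives $\sigma(S_0;u,\hat y)\lesssim\sigma(\hat yS_0;u,x')$. Now apply \eqref{shrink}.

\smallskip\noindent\textbf{Inductive step for (a).} By \eqref{shrink}, we may replace $S_1$ and $S_2$ by lists attaining the two maxima. Thus $\sigma(S_1;u,x)=T(S_1;u,x)$ and $\sigma(S_2;v,x)=T(S_2;v,x)$. By symmetry, assume that $S_1=yS_0$. We claim that
\begin{align}
\sigma(S_1;u,x)&\lesssim\omega(y)^\beta\big[\sigma(S_0;u,x)+\sigma(S_0;u,\hat y)\big],\label{c1}\\
\sigma(S_2;v,x)&\lesssim\sigma_{M_y}(S_2;v,x)+\sigma(S_2;v,\hat y).\label{c2}
\end{align}
The first bound follows from \eqref{drop}, together with \eqref{big} and \eqref{aux} when $|y|_M>1$. For the second, take $N=M_{S_2}$ and the corresponding $d$. By \eqref{sm}, it holds with constant $2\omega(y)/d$. If $\omega(y)/d>2$, then $|y|_M>1$ and $|\hat y|_N^2\le d/\omega(y)$. So \eqref{aux} gives
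\[
(\omega(y)/d)^{1/12}\sigma(S_2;v,x)\lesssim\sigma(S_2;v,x)+\sigma(S_2;v,\hat y).
\]
Once $\omega(y)/d$ exceeds a suitable constant, the first term on the right can be absorbed. This proves \eqref{c2}.

Suppose that the first term on the right of \eqref{c2} is the larger one. By \eqref{base}, $\sigma(S_1;u,x)=T(S_1;u,x)\le\omega(y)^{1/2}\sigma_{M_y}(S_0;u,x)$. We conclude by the induction hypothesis for $M_y$ and \eqref{base}. If the first term on the right of \eqref{c1} is the larger one, we conclude by the induction hypothesis for $S_0,S_2$ and \eqref{shrink}. In the remaining case, the product in (a) is
\[
\lesssim\omega(y)^\beta\sigma(S_0;u,\hat y)\,\sigma(S_2;v,\hat y)\lesssim\omega(y)^\beta\sigma(\hat yS_0S_2;u,v)\lesssim\sigma(xS_1S_2;u,v).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{urs}]
We use induction on $k$, starting from $R(\emptyset)=T(\emptyset)/2$. Let $S=yS_0$, and let $F$ be the logarithm in \eqref{ursell} for the list $S_0$. Then $R(S)$ is the coefficient of the product of all the variables $\tau_j$ of $S_0$ in $-\partial_u\partial_ve^{\Delta_yF}$. This derivative is given by \eqref{rec}. The constant term of $e^{\Delta_yF}$ is $\omega(y)^{1/2}$. By Hadamard's inequality, its coefficient indexed by a sublist $S'$ is $\lesssim\omega(y)^{1/2}\omega(S')^{1/2}$ in absolute value. The induction hypothesis, \eqref{shrink}, \eqref{base} and \eqref{glue} give
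\[
\big|R(S)-\omega(y)^{1/2}R_{M_y}(S_0)\big|\lesssim\sigma^\circ(S)+\omega(y)^{-1/12}\sigma(S).
\]
This proves $|R(S)|\lesssim\sigma(S)$. Combined with \eqref{base} and the induction hypothesis for $\eta/2$, it also proves the lower bound if some $\omega(y_j)$ exceeds a large constant $\Lambda=\Lambda(n,k,\eta)$.

\smallskip\noindent\textbf{Reduction to a path.} Assume that all $\omega(y_j)\le\Lambda$, and let constants depend on $\Lambda$. Normalize so that $M=\Id$ and $|u|=|v|=1$. Let $G$ be the Gram matrix of $y_0=u,y_1,\dots,y_k,y_{k+1}=v$. Give each simple path from $0$ to $k+1$ the weight $\prod G_{ij}^2$, the product being over its edges. Let $\gamma$ be the largest weight.

The number $Q(M_{S'})$ is a bordered determinant, and each term of its Leibniz expansion contains such a path. So $\sigma(S)\lesssim\gamma$. Conversely, repeated use of Lemma~\ref{alg}(a) shows that $\gamma\lesssim\sigma(S)$, and that a path omitting a vertex has weight $\lesssim\sigma^\circ(S)$. If $\gamma\le K'\sigma^\circ(S)$, the lower bound follows from $|R(S)|\lesssim\sigma(S)$. Otherwise, for large $K'$, the heaviest path visits every vertex. Relabel it as $0,1,\dots,k+1$, and write
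\[
g_i=G_{i,i+1},\qquad G_{ij}=h_{ij}\,g_i\cdots g_{j-1}\quad(j\ge i+2).
\]
Then $\gamma=\prod g_i^2$. Taking the shortcut from $i$ to $j$ shows that $h_{ij}^2\lesssim1/K'$.

Both $R(S)$ and $T(S)$ are analytic functions of the parameters $g_i,h_{ij},G_{jj}$ on the open set where $\Id+G>0$. They are even in each $g_i$, since changing its sign amounts to changing the signs of $y_{i+1},\dots,y_{k+1}$. They vanish when $g_i=0$, since $G$ is then block diagonal and the sum in \eqref{ursell} factors. Hence $(R-2^{-k-1}T)/\prod g_i^2$ extends analytically to this open set. We show below that it is nonnegative when $h=0$. The parameters with $G\ge0$, $G_{jj}\le\Lambda$ and $|h_{ij}|\le1$ form a compact subset. So, for any $\eta'>0$, a large $K'$ gives $R-2^{-k-1}T\ge-\eta'\gamma$. As $\gamma\lesssim\sigma(S)$, this suffices.

\smallskip\noindent\textbf{The tridiagonal case.} Let $h=0$. Put $r_i=g_i^2/(\omega_i\omega_{i+1})$, where $\omega_0=\omega_{k+1}=1$ and $\omega_j=1+G_{jj}$ otherwise. A tridiagonal determinant with unit diagonal and off-diagonal products $r_i$ equals $D(r)=d_0\cdots d_k$, where $d_{k+1}=1$ and $d_i=1-r_i/d_{i+1}$. Successive binomial expansions, as is classical for continued fractions \cite{Fl}, give
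\[
D(r)^{-s}=\sum_{m_0,\dots,m_k\ge0}\ \prod_{i=0}^k\frac{(s+m_{i-1})_{m_i}}{m_i!}\,r_i^{m_i},\qquad m_{-1}=0.
\]
Here $(\cdot)_m$ is the rising factorial. The series converges absolutely when all $d_i>0$.

Replace $M$ by $\Id+auu^T+bvv^T$ with small $a,b\ge0$. The coefficient indexed by $I$ in the sum in \eqref{ursell}, divided by the one indexed by $\emptyset$, is $\prod_{j\in I}\omega_j^{1/2}\cdot D^{1/2}$. In this expression, $r_0$ and $r_k$ are multiplied by $a/(1+a)$ and $b/(1+b)$, and the $r_i$ adjacent to a vertex of $\{1,\dots,k\}\setminus I$ are set to zero.

Expand the coefficient of $\tau_1\cdots\tau_k$ in the logarithm over set partitions. A partition with at least two blocks gives a term that misses some $r_i$. But $R(S)$ vanishes whenever one $r_i$ does, so all monomials that miss some $r_i$ cancel. Only the one-block term is left, and
\[
R(S)=\frac{\omega(S)^{1/2}}2\sum_m r^m\prod_{i=1}^k\frac{(m_{i-1}-\frac12)_{m_i}}{m_i!}.
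\]
The sum is over $m_0=m_k=1$ and $m_1,\dots,m_{k-1}\ge1$. With the same range of summation,
\begin{align*}
T(S)&=\omega(S)^{1/2}\,r_0\cdots r_k\,D(0,r_1,\dots,r_{k-1},0)^{-3/2}\\
&=\omega(S)^{1/2}\sum_mr^m\prod_{i=1}^k\frac{(m_{i-1}+\frac12)_{m_i-1}}{(m_i-1)!}.
\end{align*}
The ratio of corresponding coefficients is
\[
\frac12\prod_{i=1}^k\frac{m_{i-1}-\frac12}{m_i}=\frac12\prod_{i=0}^{k-1}\Big(1-\frac1{2m_i}\Big)\ge2^{-k-1}.
\]
Hence $R(S)\ge2^{-k-1}T(S)$ when $h=0$.
\end{proof}

\end{document}
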